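# A short martingale proof of the scaling limit of the radial Poissonian web

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontes, Valencia and Valle proved that the diffusively rescaled radial Poissonian web converges to the Brownian bridge web. We give a short proof of the full theorem. When the Poisson process is revealed from the outside in, the angles of the paths are martingales, and two of them jump together only if they merge. This one fact identifies the limit of finitely many paths and also excludes extra paths. No coalescence-time tail bound, density bound, dual system or Brownian web convergence criterion is used.

## 1. Introduction

### The model and the theorem

Fix $\theta\in(0,\pi/2)$, $\alpha\in(0,1)$ and $1/4<a<b<1/2$. Put
$$c=\tan\theta,\qquad \tau=\frac1\alpha-1,\qquad \sigma^2=\frac{2c^{3/2}}{3\sqrt\pi}.$$
Let $\mathcal P$ be a Poisson process of intensity one in $\mathbb R^2=\mathbb C$. For $x\ne O$, let $Q_x$ be the kite with axis of symmetry $Ox$, angle $2\theta$ at $x$, and right angles at the two vertices off the axis. The *successor* $s(x)$ is the point of $(\mathcal P\cup\{O\})\cap Q_x\setminus\{x\}$ farthest from $O$.

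Write $x=|x|e^{i(\varphi(x)-\pi/2)}$ with $\varphi(x)\in(-\pi,\pi]$, and let
$$\Lambda_n=\{x:\ \alpha n\le|x|\le n,\ |\varphi(x)|\le n^{-b}\}.$$
For $x\in\mathcal P\cap\Lambda_n$, let $\gamma_x$ be the polygonal line through $x,s(x),s(s(x)),\dots$, stopped on the circle of radius $\alpha n$. If it would visit a vertex with $|\varphi|>n^{-a}$, it instead goes radially to that circle from the preceding vertex. Set
$$D(x_1,x_2)=(x_1/\sqrt n,\ x_2/n),\qquad \tilde\Gamma_n=\{D(\gamma_x):x\in\mathcal P\cap\Lambda_n\}.$$
The second coordinate is read as time.

For a function $f:[t_0,t_1]\to[-\infty,\infty]$, let $f^*$ be its extension by constants to $\mathbb R$. If $f'$ is defined on $[t_0',t_1']$, put
$$d(f,f')=|t_0-t_0'|\vee|t_1-t_1'|\vee\sup|\tanh f^*-\tanh f'^*|.$$
Compact sets of continuous paths carry the associated Hausdorff metric $d_{\mathcal H}$.

Take a countable dense subset of $\mathbb R\times(0,\tau)$. From its points $z$, run coalescing Brownian motions $W_z$ of variance $\sigma^2$ per unit time, up to time $\tau$. The *restricted Brownian web* $\mathcal W$ is the closure of $\{W_z\}$. It is almost surely compact, and its law does not depend on the dense set [7]. These are the only facts about the Brownian web that we need. Finally, let
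$$\psi(y,t)=\Big(\frac y{1+t},\,-\frac1{1+t}\Big)$$
act on paths through their graphs. The set $\psi(\mathcal W)$ is the *Brownian bridge web*.

**Theorem** (Fontes, Valencia and Valle [8, Theorem 1]). *As $n\to\infty$, $\tilde\Gamma_n$ converges in distribution to $\psi(\mathcal W)$ for the metric $d_{\mathcal H}$.*

Three remarks relate this statement to the arXiv version of [8].

* The diffusion coefficient printed there is $c^{3/4}/(\sqrt6\,\pi^{1/4})=\sigma/2$. Computation (3) below shows that the correct value is $\sigma$.
* The last segment of $\gamma_x$ may follow the edge or be radial. Our proof covers both conventions.
* The spaces $\mathcal H_{-1}^{-\alpha,-\alpha'}$ of [8] carry the same metric but require starting times at most $-\alpha$. Some paths born next to the inner circle start slightly later. Our proof works whether these are kept or discarded.

### Previous work

The only proof I know is the 40-page one in [8], whose strategy follows Coletti and Valencia [3]. It passes through several modified models. It proves a $t^{-1/2}$ tail bound for coalescence times, using Skorokhod embedding and the geometry of overlapping kites. It then treats finitely many paths by a coupling, and excludes extra paths by density estimates and the criterion of Newman, Ravishankar and Sun [10]. The authors take this last route because they could not verify the three-path condition (B2) of [7].

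Two later methods verify (B2) without correlation inequalities.

* Coupier, Saha, Sarkar and Tran [4] use the product of two gaps as a Lyapunov function. They assume homogeneity and a Markov property, and need a drift estimate and a lower bound on coalescence probabilities.
* Chen, Li, Procaccia and Zong [2] treat flows with stationary independent increments by a multiscale stopping-time argument.

Neither result applies as stated here. Our model is inhomogeneous in time, and the positions of its paths at a given time do not form a Markov process.

### What is new

The contribution is the proof. It works on the original Poisson process and rests on observation (★) below, which makes distinct paths *exactly* orthogonal martingales until they merge, however close they are. We therefore never estimate how nearby paths are correlated or how quickly they coalesce. The limit of finitely many paths comes from the martingale central limit theorem. A bound of type (B2), with an explicit constant, comes from one use of optional stopping.

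Several ideas are borrowed. The coordinates are those of [8]. The product of gaps and the choice of triples in Section 5 are from [4], which builds on [6]. Norris and Turner [11] used martingales to identify coalescing Brownian limits. Building coalescing paths from independent ones, and using a few paths as fences for all others, are standard [7, 10].

### Standard tools

We use optional stopping, the maximal inequality for nonnegative supermartingales, and Skorokhod's representation theorem. For Poisson processes we use the strong Markov property, the compensation formula and the Mecke formula [9]. We also use two textbook theorems.

**(A)** [5, Theorem 7.1.4] Let $Y^n$ be $\mathbb R^k$-valued martingales on $[0,\tau]$, started at $0$, with $\mathbb E\sup_t|\Delta Y^n(t)|\to0$. Suppose that $[Y^n_i,Y^n_j](t)\to 1_{\{i=j\}}\sigma^2(t-t_i)^+$ in probability for every $t$. Then $Y^n$ converges in law to $k$ independent Brownian motions of variance $\sigma^2$, the $i$-th held at $0$ until time $t_i$.

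**(B)** [1, Theorem 3.2] In a separable metric space, suppose that $\Xi_{k,n}\Rightarrow\Xi_k$ as $n\to\infty$ and $\Xi_k\Rightarrow\Xi$ as $k\to\infty$. If $\lim_k\limsup_n\mathbb P(\operatorname{dist}(\Xi_{k,n},\Theta_n)>\varepsilon)=0$ for every $\varepsilon>0$, then $\Theta_n\Rightarrow\Xi$.

Throughout, $n$ is large and $\ell=\log n$. Constants $C$ and $O(\cdot)$ do not depend on $n$ or on the point $x$. "With high probability" means with probability tending to one.

## 2. One path

Let $A=\{\alpha n\le|x|\le2n\}$ and $\Lambda^+=\{x\in A:|\varphi(x)|\le n^{-b}\}$. Give each point $x$ the *time* $t(x)=n/|x|-1$, so that the inner circle has time $\tau$. The step from $x$ has depth, displacement and duration
$$H=|x|-|s(x)|,\qquad \xi=\sqrt n\,\arg\big(s(x)/x\big),\qquad \zeta=t(s(x))-t(x).$$

For $x\in A$ and $t\in[t(x),\tau]$, let $v_x(t)$ be the last of $x,s(x),s(s(x)),\dots$ whose time is at most $t$. Let $X_x(t)$ be $\sqrt n\,\varphi(x)$ plus the displacements of the steps leading to $v_x(t)$. In Sections 2–6, a **path** means one of the right-continuous step functions $X_x$ with $x\in\mathcal P\cap\Lambda^+$.

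Let $\mathcal F_t$ be generated by the points of $\mathcal P$ with time at most $t$, and let $N=\#(\mathcal P\cap A)$. The absolute value and the total variation of every path are at most $\pi\sqrt n\,N$.

**Lemma 1.** *Let $x\in\mathcal P\cap\Lambda^+$ be $\mathcal F_{t_0}$-measurable, with $t(x)\le t_0$. Then $X_x$ is a square-integrable $(\mathcal F_t)$-martingale on $[t_0,\tau]$.*

*Proof.* We have
$$X_x(t)-X_x(t_0)=\sum_{p\in\mathcal P:\ t_0<t(p)\le t}\sqrt n\,\arg(p/v)\,1_{\{p\in Q_v\}},\qquad v=v_x(t(p)-).$$
The summand is bounded and predictable. Its integral over each circle centred at $O$ vanishes, because $Q_v$ is symmetric about $Ov$. So the compensator of the sum is zero. ∎

We need one geometric formula. Let $x\in A$, $r=|x|$ and $0<r-\rho\le\ell$. By the law of sines, $Q_x$ meets the circle of radius $\rho$ in the arc $|\arg(p/x)|\le w(r,\rho)$, where
$$w(r,\rho)=\arcsin\Big(\frac r\rho\sin\theta\Big)-\theta=c\log\frac r\rho\cdot\big(1+O(\ell/n)\big).\tag{1}$$
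In particular, a step with $H\le\ell$ satisfies
$$|\xi|\le CH/\sqrt n\le\delta:=C\ell/\sqrt n,\qquad \zeta\le C\ell/n.\tag{2}$$

**Lemma 2.** *There is an event $G$ with $\mathbb P(G^c)\le e^{-\ell^2/C}$ on which, for all $x\in\mathcal P\cap A$ and $t\in[t(x),\tau]$:*

1. *$|x|-|s(x)|\le\ell$;*
2. *$\big|\sum_{t(x)<u\le t}\Delta X_x(u)^2-\sigma^2(t-t(x))\big|\le C/\ell$;*
3. *$|X_x(t)-X_x(t(x))|\le2\ell^2$.*

*Proof.* Fix a deterministic $x\in A$, and let $r=|x|$. By (1), for $u\le\ell$ the area of $Q_x\cap\{|p|\ge r-u\}$ is $cu^2(1+O(\ell/n))$. Hence
$$\mathbb P(H>u)=e^{-cu^2}\big(1+O(\ell^3/n)\big).$$
Given $H\le\ell$, the angle $\xi/\sqrt n$ is uniform on $[-w,w]$, where $w=w(r,r-H)=(cH/r)(1+O(\ell/n))$. Also $\zeta=(nH/r^2)(1+O(\ell/n))$.

For this proof only, set $\xi=\zeta=0$ for steps that have $H>\ell$ or start outside $A$. The law with tail $e^{-cu^2}$ has mean $\frac12\sqrt{\pi/c}$ and second moment $1/c$. Therefore
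$$\mathbb E\xi^2=\frac n{r^2}\Big(\frac c3+O(\ell^3/n)\Big),\qquad \mathbb E\zeta=\frac n{r^2}\Big(\frac12\sqrt{\frac\pi c}+O(\ell^3/n)\Big).\tag{3}$$
The ratio of the leading terms is $\sigma^2$.

Each of the four variables
$$F=\pm\xi-\xi^2/2,\qquad F=\pm\ell^3(\xi^2-\sigma^2\zeta)-\ell^2\zeta$$
satisfies $\mathbb Ee^F\le1$. For the first two, use the symmetry of $\xi$ and $\cosh u\le e^{u^2/2}$. For the last two, (2) and (3) give $|F|\le C\ell^5/n$ and $\mathbb EF\le-\ell^2/(Cn)$, and we use $e^F\le1+F+F^2$.

The set $Q_v\setminus\{v\}$ lies in the open disc of radius $|v|$. So, by the strong Markov property, $x,s(x),s(s(x)),\dots$ is a Markov chain, and $\exp(\sum F)$ is a supermartingale along it. By the maximal inequality, with probability at least $1-4e^{-\ell^2}$, all partial sums of all four variables are at most $\ell^2$. In that case
$$\Big|\sum\xi^2-\sigma^2\sum\zeta\Big|\le\frac{1+\sum\zeta}{\ell},\qquad \Big|\sum\xi\Big|\le\ell^2+\frac12\sum\xi^2.\tag{4}$$

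Let $G$ be the event that item 1 and (4) hold for every $x\in\mathcal P\cap A$. The area of $A$ is $O(n^2)$, so the Mecke formula gives the bound on $\mathbb P(G^c)$. On $G$, the steps completed by time $t$ have total duration $t-t(x)+O(\ell/n)$. Thus (4) gives items 2 and 3. ∎

By item 3, on $G$ every vertex $v_x(t)$ of every path has
$$|\varphi|\le n^{-b}+2\ell^2/\sqrt n\le n^{-a}/2,\tag{5}$$
and $X_x(t)=\sqrt n\,\varphi(v_x(t))$. Almost surely, distinct Poisson points have distinct radii and distinct angles. This gives the key observation.

> **(★)** On $G$, if two paths jump at the same time, or take the same value at some time, then they are at the same Poisson point at that time. They coincide from then on.

## 3. Paths do not cross

Two paths *cross* if their difference takes both a positive and a negative value. Let $G'$ be the event that $G$ holds and no two paths cross.

**Lemma 3.** $\mathbb P(G\setminus G')\le n^{-1/4}$.

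*Proof.* Suppose that $G$ holds and two paths cross. By (★), one of them jumps strictly over the other while the other stays still. Say the first jumps from $x$ to $p=s(x)$ and the second sits at $x'$. Up to reflection,
$$\varphi(x)<\varphi(x')<\varphi(p),\qquad |s(x')|<|p|<|x'|.$$
The radii of $x,x',p$ are within $\ell$ of each other. Put
$$q(x,p)=\varphi(p)-\varphi(x)-w(|x|,|p|).$$

Since $p\in Q_x$ and $p\notin Q_{x'}$, we have $q(x,p)\le0<q(x',p)$. This forces $w(|x'|,|p|)<w(|x|,|p|)$, that is, $|x'|<|x|$. As $|x'|>|s(x)|$, we have $x'\notin Q_x$, so $q(x,x')>0$. The logarithm in (1) is additive, so
$$q(x,x')+q(x',p)=q(x,p)+O(\ell^2/n^2)\le C\ell^2/n^2.$$

Both terms on the left therefore lie in $(0,C\ell^2/n^2]$. Given $x$, this confines $x'$ to a set of area $O(\ell^3/n)$. Given $x'$, it confines $p$ in the same way. By (5), $x$ lies in a set of area $O(n^{2-a})$. By the Mecke formula, the expected number of such triples is $O(\ell^6n^{-a})$, and $a>1/4$. ∎

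## 4. Finitely many paths

Fix $z=(y,t)\in\mathbb R\times[0,\tau)$, and let $p$ be the point with $\sqrt n\,\varphi(p)=y$ and $t(p)=t$. Let $x(z)$ be the point of $\mathcal P\cap\Lambda^+$ nearest to $p$ among those with time at most $t$. It is $\mathcal F_t$-measurable. Write $X_z=X_{x(z)}$. On the event of vanishing probability that there is no such point, put $X_z\equiv y$ on $[t,\tau]$.

Since $b<1/2$, the distance $|x(z)-p|$ is bounded in probability. By (2), it follows that
$$t(x(z))\to t,\qquad \sup_{t(x(z))\le u\le t}|X_z(u)-y|\to0\qquad\text{in probability.}\tag{6}$$
If $t>0$, then $x(z)\in\Lambda_n$ with high probability.

**Proposition 4.** *For distinct $z_i=(y_i,t_i)$, $1\le i\le k$, the families $(X_{z_i})$ and $(W_{z_i})$ can be coupled so that $\max_i d(X_{z_i},W_{z_i})\to0$ in probability.*

*Proof.* By (6), it suffices to consider $X_i=X_{z_i}$ on $[t_i,\tau]$. Let $T_i$ be the first time $X_i$ meets some $X_j$ with $j<i$, and call such an $X_j$ its *partner*. If there is no partner, put $T_i=\tau$.

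Take independent Brownian motions $B_i$ of variance $\sigma^2$, independent of $\mathcal P$, and add them to the filtration. Define the martingales
$$Y_i(t)=X_i(t\wedge T_i)+B_i(t)-B_i(t\wedge T_i),\qquad t\in[t_i,\tau].$$
The expected largest jump is at most $\delta+\pi\sqrt n\,\mathbb P(G^c)\to0$. On $G$, Lemma 2 gives $[Y_i](t)=\sigma^2(t-t_i)+O(1/\ell)$. For $j<i$, (★) shows that on $G$ the only possible common jump of $Y_i$ and $Y_j$ is at $T_i$. So $|[Y_i,Y_j]|\le\delta^2$.

By (A) and (6), $(Y_i)$ converges in law to independent Brownian motions $(\beta_i)$ started at $(z_i)$. By Skorokhod's theorem, applied to $(Y,1_{G'})$, we may assume that almost surely the convergence is uniform and $G'$ holds for all large $n$.

Construct coalescing Brownian motions in the usual way: $W_i$ follows $\beta_i$ until the first time $S_i$ that it meets some $W_j$ with $j<i$, and then follows $W_j$. Put $S_i=\tau$ if there is no meeting. We show by induction on $i$ that $X_i\to W_i$ uniformly.

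Fix an outcome. It is enough to consider subsequences along which $T_i$ has a limit $T$, and along which $X_i$ has either no partner or a partner with fixed index $j$.

Suppose $T>S_i$, and let $W_{j'}$ be the motion met by $\beta_i$ at $S_i$. The Brownian motion $\beta_i-W_{j'}$ takes both signs immediately after $S_i$, hence before $T$. Then $X_i-X_{j'}$ takes both signs for large $n$, contradicting $G'$. So $T\le S_i$.

If there is no partner, then $T=\tau=S_i$. Otherwise $\beta_i(T)=W_j(T)$, so again $T=S_i$, and $W_i=W_j$ on $[T,\tau]$. Since $X_i$ equals $Y_i$ up to $T_i$ and equals its partner afterwards, $X_i\to W_i$ uniformly in both cases. ∎

## 5. Three paths

**Proposition 5.** *Fix $0\le t_0<t_1=t_0+h\le\tau$ and a bounded interval $I$. Let $E$ be the event that the paths lying in $I$ at time $t_0$ take at least three distinct values at time $t_1$. Then*
$$\limsup_{n\to\infty}\mathbb P(E)\le\frac{|I|^2}{\sigma^2h}.$$

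*Proof.* For each value in $I$ taken by a path at time $t_0$, choose one such path, $\mathcal F_{t_0}$-measurably. Label them so that $X_0(t_0)<\dots<X_m(t_0)$. For $0<j<m$, put
$$U_j=X_j-X_{j-1},\qquad V_j=X_m-X_j,$$
$$M_j(t)=U_j(t)V_j(t)-\sum_{t_0<u\le t}\Delta U_j(u)\,\Delta V_j(u).$$
By Lemma 1, $M_j=U_jV_j-[U_j,V_j]$ is a martingale. Let $T_j$ be the first time that $U_j\le0$ or $V_j\le0$, capped at $t_1$. We have the integrable bound $\sum_j\sup|M_j|\le CnN^3$, so optional stopping gives
$$\mathbb E\sum_jM_j(T_j)=\mathbb E\sum_jU_j(t_0)V_j(t_0)\le|I|^2.\tag{7}$$

On $G$, by (★), no two of $X_{j-1},X_j,X_m$ jump together before $T_j$. So $\Delta U_j\Delta V_j=-(\Delta X_j)^2$ before $T_j$, while $|\Delta U_j\Delta V_j|\le4\delta^2$ at $T_j$. Hence, on $G$,
$$M_j(T_j)\ge U_j(T_j)V_j(T_j)+\sum_{t_0<u<T_j}\Delta X_j(u)^2-4\delta^2.\tag{8}$$

On $G'$, the product in (8) is nonnegative. On $G\setminus G'$ it is at least $-C\delta\ell^2$, because both factors lie in $[-2\delta,C\ell^2]$ by Lemma 2.

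On $E\cap G'$, take the least $j$ with $X_j(t_1)>X_0(t_1)$. Then $X_{j-1}(t_1)<X_j(t_1)<X_m(t_1)$, so $T_j=t_1$. For this $j$, Lemma 2 shows that the sum in (8) is at least $\sigma^2h-C/\ell$.

Altogether,
$$\sum_jM_j(T_j)\ge\Big(\sigma^2h-\frac C\ell\Big)1_{E\cap G'}-4\delta^2m\,1_G-C\delta\ell^2m\,1_{G\setminus G'}-CnN^3\,1_{G^c}.\tag{9}$$

On $G$, the vertices occupied at time $t_0$ by $X_0,\dots,X_m$ lie in
$$\big\{x:\ \sqrt n\,\varphi(x)\in I,\ \ 0\le|x|-n/(1+t_0)\le\ell\big\}.$$
This set has area $O(\ell\sqrt n)$, so $\|m1_G\|_2=O(\ell\sqrt n)$. By Cauchy–Schwarz and Lemmas 2 and 3, the three error terms in (9) have expectations
$$O(\ell^3n^{-1/2}),\qquad O(\ell^4n^{-1/8}),\qquad O(n^7e^{-\ell^2/C}).$$
All three tend to zero. Since $\mathbb P(G')\to1$, the claim follows from (7) and (9). ∎

## 6. Finitely many paths approximate all paths

**Proposition 6.** *For every $\varepsilon\in(0,1/6)$ there is a finite set $Z\subset\mathbb R\times(0,\tau)$ with the following property. For all large $n$, with probability at least $1-4\varepsilon$, every path starting at a nonnegative time is within $d$-distance $12\varepsilon$ of some $X_z$, $z\in Z$.*

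*Proof.* We choose three parameters $L,h,\eta$ in turn. Each comes with an event that fails with probability at most $\varepsilon$ for large $n$. We work on these three events and on $G'$.

*Outer fences.* Choose an integer $L\ge1$ with $\tanh L\ge1-\varepsilon$. By Proposition 4, if $L$ is large we may require that the two paths $X_{(\pm2L,0)}$ stay at distance less than $L$ from $\pm2L$ during $[0,\tau]$. Since paths do not cross:

**(a)** During $[0,\tau]$, a path that is ever at least $3L$ is always above $L$. The symmetric statement holds on the negative side.

*Inner fences.* Let $h=\tau/K\le\varepsilon$ with $K\ge2$ an integer. Consider the windows $J_j=[(j-1)h,(j+1)h]$ for $1\le j<K$. For all these $j$ and all integers $i$ with $|i\varepsilon|\le5L$, require that $X_{(i\varepsilon,(j-1)h)}$ stays at distance less than $\varepsilon$ from $i\varepsilon$ during $J_j$.

By Proposition 4, the upper limit of the failure probability is at most $C_{L,\varepsilon}\,h^{-1}e^{-\varepsilon^2/(4\sigma^2h)}$. This is less than $\varepsilon$ for small $h$. A path that visits $[i\varepsilon,(i+1)\varepsilon]$ during $J_j$ is trapped between the fences from $(i-1)\varepsilon$ and $(i+2)\varepsilon$. Hence:

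**(b)** A path that visits $[-4L,4L]$ during $J_j$ oscillates by at most $5\varepsilon$ during $J_j$.

*The grid.* Let $\eta\le\varepsilon$ be the reciprocal of an integer, and put
$$Z=\{(i\eta,jh):\ |i\eta|\le4L,\ 1\le j<K\}.$$
Require the following:

**(c)** For each $(i\eta,jh)\in Z$, the paths lying in $[(i-1)\eta,(i+2)\eta]$ at time $jh$ take at most two values at time $(j+1)h$.

By Proposition 5, the upper limit of the failure probability is at most $\#Z\cdot9\eta^2/(\sigma^2h)\le C_{L,h}\,\eta$. This is less than $\varepsilon$ for small $\eta$.

Finally, by (6), with high probability each $X_z$ with $z=(i\eta,jh)\in Z$ starts during $[(j-1)h,jh]$ and satisfies $|X_z(jh)-i\eta|<\eta$. We assume this too.

Now let $X$ be a path starting at $(y,t)$ with $t\ge0$. There are three cases.

*Case 1: $|y|\ge3L$.* Take $z=(\pm4L,jh)\in Z$ on the side of $y$, with $|jh-t|\le h$. By (a), $d(X,X_z)\le2\varepsilon$.

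*Case 2: $|y|<3L$ and $t>\tau-h$.* Take $z=(i\eta,\tau-h)$ with $|i\eta-y|\le\eta$. Both paths live within $J_{K-1}$, so (b) gives $d(X,X_z)\le12\varepsilon$.

*Case 3: $|y|<3L$ and $t\in[(j-1)h,jh]$ with $1\le j<K$.* By (b), $|X|<4L-\eta$ during $J_j$. So there are neighbours $z=(i\eta,jh)$ and $z'=((i+1)\eta,jh)$ in $Z$ with
$$X_z(jh)\le X(jh)\le X_{z'}(jh).$$
This order persists. By (c) and (★), $X$ has therefore merged with $X_z$ or $X_{z'}$ by time $(j+1)h$. The two merged paths both start in $J_j$, and by (b) each oscillates by at most $5\varepsilon$ there. So their distance is at most $10\varepsilon$. ∎

## 7. Proof of the theorem

**Return to Cartesian coordinates.** We claim that, on $G$,
$$\max_{x\in\mathcal P\cap\Lambda_n}d\big(D(\gamma_x),\psi(X_x)\big)\le Cn^{1/2-2a}.\tag{10}$$
The right side tends to zero because $a>1/4$.

By (2) and (5), the modification at angle $n^{-a}$ is never triggered. Every segment of $\gamma_x$ makes an angle at most $\theta+n^{-a}$ with the vertical. Hence $D(\gamma_x)^*$ is $C\sqrt n$-Lipschitz.

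For $t\in[t(x),\tau]$, write $v=v_x(t)$, $\varphi=\varphi(v)$ and $r=n/(1+t)$. Then $0\le|v|-r\le\ell$ and $|\varphi|\le n^{-a}$. So the points
$$\psi(X_x(t),t)=\Big(\frac{r\varphi}{\sqrt n},-\frac rn\Big),\qquad D(v)=\Big(\frac{|v|\sin\varphi}{\sqrt n},-\frac{|v|\cos\varphi}n\Big)$$
differ by $O(n^{1/2-3a})$ in space and by $O(n^{-2a})$ in time. The second point lies on $D(\gamma_x)$. The starting times of the two curves also differ by $O(n^{-2a})$, as do their ending times. The Lipschitz bound now gives (10).

**Continuity of $\psi$.** Let $f$ be defined on $[t_0,\tau]\subset[0,\tau]$, and put $u_0=-1/(1+t_0)$. Then
$$\psi(f)^*(u)=|u\vee u_0|\,f^*(-1-1/u),\qquad u\in[-1,-\alpha].$$
The map $(\lambda,\tanh y)\mapsto\tanh(\lambda y)$ is continuous on the compact set $[\alpha,1]\times[-1,1]$. So $f\mapsto\psi(f)$ is uniformly continuous for $d$, on step functions as well as on continuous ones.

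**Conclusion.** Choose increasing finite sets $Z_k\subset\mathbb R\times(0,\tau)$, $k\ge7$, with dense union, such that $Z_k$ contains the set given by Proposition 6 for $\varepsilon=1/k$. Put
$$\Xi_{k,n}=\{D(\gamma_{x(z)}):z\in Z_k\},\qquad \Xi_k=\{\psi(W_z):z\in Z_k\}.$$
With high probability, $\Xi_{k,n}$ is a well-defined subset of $\tilde\Gamma_n$ whose members all start before time $-\alpha$. Define it arbitrarily otherwise. We check the three hypotheses of (B).

* By Proposition 4 and (10), $\Xi_{k,n}\Rightarrow\Xi_k$ as $n\to\infty$.
* The sets $\Xi_k$ increase to a dense subset of the compact set $\psi(\mathcal W)$. So $\Xi_k\to\psi(\mathcal W)$ almost surely.
* By Proposition 6, (10) and the uniform continuity of $\psi$, for every $\varepsilon>0$,
$$\lim_{k\to\infty}\limsup_{n\to\infty}\mathbb P\big(d_{\mathcal H}(\Xi_{k,n},\tilde\Gamma_n)>\varepsilon\big)=0.$$

Hence $\tilde\Gamma_n\Rightarrow\psi(\mathcal W)$. The last display still holds if the members of $\tilde\Gamma_n$ that start after $-\alpha$ are discarded, because the remaining set still contains $\Xi_{k,n}$ with high probability. So the convergence also holds in $\mathcal H_{-1}^{-\alpha,-\alpha'}$ for every $\alpha'\in(0,\alpha)$. ∎
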